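\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,epigraph}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\bP}{\mathbf P}
\newcommand{\Fs}{F_{\mathsf s}}
\newcommand{\Fr}{F_{\mathsf r}}
\newcommand{\ent}{{\mathsf{ent}}}
\newcommand{\esc}{{\mathsf{esc}}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Selection after blowup]{Selection after blowup in non-Lipschitz dynamical systems: sharp criteria and white noise}
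\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider differential equations with a homogeneous singularity of degree $\alpha<1$, which solutions reach in finite time. Drivas, Mailybaev and Raibekas showed that random regularizations in a vanishing ball select a universal random continuation, provided that an auxiliary system converges to equilibrium. We determine when this selection takes place. For a hyperbolic attractor of the angular flow that expands the radius on average, it does so if and only if the expansion factors of the periodic orbits are not all powers of one number. For the Lorenz attractor it is enough that the radial rate be nonzero at the equilibrium. We also give a necessary and sufficient condition for general attractors with a positive radial rate. Finally, we prove that for $-1<\alpha<1$ \emph{additive white noise} selects the same law on the event of escape along a hyperbolic or Lorenz attractor as above, and we give a global condition under which escape is certain.
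\end{abstract}

\maketitle

\setlength{\epigraphwidth}{0.81\textwidth}
\setlength{\epigraphrule}{0pt}
\epigraph{\it ``A very small cause which escapes our notice determines a considerable effect that we cannot fail to see, and then we say that the effect is due to chance.''}{--- Henri Poincar\'e (1908)}

\section{Introduction}

Let $x(t)$ solve the equation
\begin{equation}\label{ode}
\frac{dx}{dt}=f(x),\qquad x\in\R^d,\quad d\ge2,
\end{equation}
and suppose that it arrives at a point where $f$ is not Lipschitz. The equation then no longer determines the future. One may perturb the system at random and let the perturbation vanish. If the limit exists and is still random, it is called \emph{spontaneously stochastic}.

Drivas, Mailybaev and Raibekas \cite{DMR} found that chaos in the angular dynamics near the singularity can make this limit independent of the perturbation. Their theorem assumes convergence to equilibrium for an auxiliary system, which they verify when the radial rate is a large constant and for small perturbations of that case. Their randomness is confined to a vanishing ball. In this work we characterize the systems for which the conclusion holds, and we extend it to Brownian noise acting everywhere and at all times.

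\subsection{Model}
As in \cite{DMR}, we take
\begin{equation}\label{model}
f(x)=|x|^\alpha F(x/|x|),\qquad F(y)=\Fs(y)+\Fr(y)\,y,\qquad \alpha<1,
\end{equation}
where $\Fs$ is a $C^1$ vector field on $\Sph$ and $\Fr$ is a $C^1$ function. We identify $x=e^\rho y$ with $(y,\rho)\in\Sph\times\R$. In the time $ds=|x|^{\alpha-1}dt$, equation \eqref{ode} becomes $dy/ds=\Fs(y)$, $d\rho/ds=\Fr(y)$. We write $X^s$ for the \emph{angular flow} of $\Fs$, and
\[
\hat X^s(y,\rho)=\big(X^sy,\ \rho+I_s(y)\big),\qquad I_s(y)=\int_0^s\Fr(X^{s'}y)\,ds'.
\]
Let $\Phi(x)$ be the solution $t\mapsto\Phi^t(x)$ of \eqref{ode} starting at $x$, continued by zero if it reaches the origin. Paths are elements of $C([0,\infty),\R^d)$, with locally uniform convergence. The scaling symmetry acts on paths by
\begin{equation}\label{scal}
(S^\tau\xi)(t)=e^{-\beta\tau}\xi(e^\tau t),\qquad \beta=\frac1{1-\alpha},\qquad S^\tau\Phi(x)=\Phi(e^{-\beta\tau}x).
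\end{equation}

\subsection{Assumptions}
\subsubsection*{(i) On attractors}
An \emph{attractor} $\A$ of $X^s$ is the maximal invariant set of a trapping neighborhood $U$, one with $X^s(\overline U)\subset U$ for $s>0$. Its basin is $\B(\A)$, and $\D(\A)\subset\R^d\setminus\{0\}$ is the cone over the basin. Throughout, we assume that there are
\begin{enumerate}
\item[(a)] an attractor $\A_-$ on which $\Fr<0$;
\item[(b)] an attractor $\A_+$ carrying an ergodic measure $\mu$, for which Lebesgue almost every point of $\B(\A_+)$ is generic, and such that $\Lambda:=\int\Fr\,d\mu>0$.
\end{enumerate}
The setting of \cite{DMR} is the case in which $\A_-$ is a point, $\A_+$ is transitive and $\Fr>0$ everywhere on $\A_+$. If $\Lambda$ were negative, almost every solution in $\D(\A_+)$ would fall back into the origin.

The next statement describes the limit. It adapts a construction of \cite{DMR} to assumption (b).

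\begin{proposition}\label{prop:P}
The function $G(y)=\int_{-\infty}^0e^{(1-\alpha)I_s(y)}ds$ is bounded away from zero and finite $\mu$-almost everywhere. For $\mu$-almost every $y$ there is a unique solution $\eta_y$, nonzero for $t>0$, with $\eta_y(0)=0$ and $\eta_y(1)=G(y)^{-\beta}y$. If $y$ has law proportional to $G^{-1}\mu$, then the law $\bP$ of $\eta_y$ is invariant and ergodic under $S^\tau$.
\end{proposition}

A solution starting at $x_0\in\D(\A_-)$ reaches the origin at a finite time $t_b$. Let $x^*$ be the random path that follows it until $t_b$ and equals $\eta(t-t_b)$ afterwards, where $\eta$ has law $\bP$. In the setting of \cite{DMR}, the law of $x^*(t)$ is the measure $\mu_t$ of their Theorem~1.1. The property that we study is
\begin{enumerate}
\item[(E)] for every $x_0\in\D(\A_-)$ and every stochastic regularization (Definition~\ref{def:reg}), the regularized solution $x^\nu$ converges in law to $x^*$ as $\nu\searrow0$.
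\end{enumerate}

\subsubsection*{(ii) On hyperbolicity}
Two classes of attractors of $C^2$ flows will be used. In both, $\mu$ is the Sinai--Ruelle--Bowen (SRB) measure.
\begin{enumerate}
\item[(U)] $\A_+$ is a transitive uniformly hyperbolic attractor without equilibria.
\item[(S)] $\A_+$ is a transitive singular hyperbolic attractor, and the closure of the weak stable manifold of each of its non-equilibrium points contains $\A_+$.
\end{enumerate}
Singular hyperbolic means, as in \cite{AM}, that the equilibria are hyperbolic and there is a dominated splitting $E^s\oplus E^{cu}$, with $E^s$ uniformly contracted and $E^{cu}$ two-dimensional and area expanding. The classical Lorenz attractor belongs to (S); see Section~\ref{sec:ex}. The arithmetic condition is
\begin{enumerate}
\item[(N)] the integrals $\oint\Fr\,ds$ over the periodic orbits in $\A_+$ generate a dense subgroup of $\R$, or $\Fr\ne0$ at some equilibrium in $\A_+$.
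\end{enumerate}
For white noise we need a weaker form of hyperbolicity, which holds in both classes (Lemma~\ref{lem:PH}). Let $h(m)$ be the entropy of $X^1$.
\begin{enumerate}
\item[(PH)] $\A_+$ has a dominated splitting $E^s\oplus E^{cu}$ with $E^s$ uniformly contracted. The Lyapunov exponents of $\mu$ on $E^{cu}$ are nonnegative, and every invariant probability $m\ne\mu$ on $\A_+$ satisfies
\begin{equation}\label{gap}
h(m)<\int\log\big|\det DX^1|_{E^{cu}}\big|\,dm .
\end{equation}
\end{enumerate}
Noise can also send the solution to other parts of the sphere. To control this we use a \emph{Morse decomposition}: finitely many disjoint compact invariant sets, together with a continuous function that is constant on each of them and strictly decreasing along all other orbits.
\begin{enumerate}
\item[(M)] $X^s$ has a Morse decomposition, with $\A_+$ among its pieces, in which every piece is (1) an attractor satisfying (b) and (PH), or (2) a set on which $\Fr<0$, or (3) a hyperbolic basic set, possibly an equilibrium, that is not an attractor.
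\end{enumerate}

\subsection{Formulation of the main results}

\begin{theorem}[Hyperbolic and Lorenz attractors]\label{th:hyp}
Let $F$ be $C^2$ and let $\A_+$ be of class {\rm(U)} or {\rm(S)}. Then {\rm(N)} implies {\rm(E)}. In class {\rm(U)} the two are equivalent: if {\rm(N)} fails, there is a stochastic regularization for which $x^\nu$ has no limit in law.
\end{theorem}

No mixing is assumed, and $\Fr$ may change sign on $\A_+$. The next result needs no hyperbolicity. If $\Fr>0$ on $\A_+$, choose a trapping neighborhood $U$ with $\Fr>0$ on $\overline U$. The \emph{radial flow} $Z^\rho$ is the flow of $\Fs/\Fr$ on $U$.

\begin{theorem}[General attractors]\label{th:gen}
Let $\Fr>0$ on $\A_+$, and fix $x_0\in\D(\A_-)$ and $t>t_b$. The following are equivalent:
\begin{enumerate}
\item[(i)] property {\rm(E)};
\item[(ii)] for every stochastic regularization, $x^\nu(t)$ has a limit in law;
\item[(iii)] $Z^\rho_*m\to\Lambda^{-1}\Fr\,\mu$ weakly as $\rho\to\infty$, for every absolutely continuous probability $m$ on $U$.
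\end{enumerate}
\end{theorem}

In particular, if $\Fr$ equals a constant $F_0$ near $\A_+$, then convergence to equilibrium of the angular flow is necessary and sufficient. The bound $\|\nabla\Fs\|<(1-\alpha)F_0$ of \cite[Proposition~4.1]{DMR} is not needed.

We turn to the equation
\begin{equation}\label{sde}
dx^\eps=f(x^\eps)\,dt+\eps\,dW,\qquad x^\eps(0)=x_0\in\D(\A_-),
\end{equation}
where $W$ is a standard Brownian motion. A path $\xi$ \emph{escapes along} $\A_+$ if, as $t\to\infty$, we have $\dist(\xi/|\xi|,\A_+)\to0$ and $\liminf\log|\xi(t)|/\log t>0$. Let $\E^\eps$ be the event that $x^\eps$ does so.

\begin{theorem}[White noise]\label{th:noise}
Let $-1<\alpha<1$, let $F$ be $C^2$, and assume {\rm(PH)} and {\rm(E)}. This covers all attractors of class {\rm(U)} or {\rm(S)} that satisfy {\rm(N)}.
\begin{enumerate}
\item[(i)] We have $\liminf_{\eps\searrow0}\mathbb P(\E^\eps)>0$, and $x^\eps$ conditioned on $\E^\eps$ converges in law to $x^*$.
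\item[(ii)] If $\A_-$ is a linearly stable equilibrium, then $\mathbb P(\E^\eps)$ has a limit, which is independent of $x_0$.
\item[(iii)] Under {\rm(M)}, the path $x^\eps$ almost surely escapes along one of the pieces of type $(1)$. If $\A_+$ is the only such piece, then $x^\eps\to x^*$ in law without conditioning.
\end{enumerate}
\end{theorem}

Suppose that (M) holds with several pieces of type (1), each satisfying (E), and that $\A_-$ is as in (ii). Then the theorem shows that $x^\eps$ converges to a mixture of the corresponding laws.

The range $\alpha>-1$ is the one in which the drift dominates the noise at large scales. Within this range we do not compare the rate at which the noise becomes small with the rate at which chaos amplifies it. The effect of late noise therefore cannot be discarded by Gr\"onwall's inequality. Instead, we couple the noisy path to a deterministic solution whose initial point has a density.

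Some questions remain open. We do not treat $\Lambda=0$, and we obtain no rates. We prove the necessity of (N) only in class (U) and only for regularizations in a ball. We do not know how far (PH) can be weakened.

\subsection{Spontaneous stochasticity and zero-noise limits}
The model \eqref{model} was studied for fixed points and limit cycles in \cite{DM}, and for chaotic attractors in \cite{DMR}. Renormalization approaches to spontaneous stochasticity in other models appear in \cite{EB,MR}.

The zero-noise problem in one dimension was solved by Bafico and Baldi \cite{BB}. In higher dimensions there are results for gradient drifts \cite{DelM}, for singularities along a hyperplane \cite{KP}, and for point singularities at which the direction of the rescaled solution has a limit \cite{PP}. We reduce the problem to a long-time limit by scaling, as in \cite{PP}. For general H\"older drifts the limit need not exist \cite{GGS}. We know of no earlier result identifying a Brownian zero-noise limit when the direction moves chaotically.

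Several of our tools are known. The use of weak limits in the proof of Theorem~\ref{th:hyp} is due to Babillot \cite{Bab} and Coud\`ene \cite{Cou}. That long passages near an equilibrium exclude eigenfunctions is the idea of Luzzatto, Melbourne and Paccaut \cite{LMP}; see also \cite{AM}. Lemma~\ref{lem:LD} is a version for noisy orbits of the entropy estimates in \cite{Young,CYZ}. Lemma~\ref{lem:couple} is modeled on the absolute continuity of stable holonomies \cite{Pesin}.

\subsection{Structure of the paper}
Section~\ref{sec:reg} defines the regularized solutions. Section~\ref{sec:ex} applies the theorems to the Lorenz example of \cite{DMR} and gives counterexamples. Section~\ref{sec:proofs} contains the proofs.

\section{Definition of regularized solutions}\label{sec:reg}

Call two paths \emph{equivalent} if $|\xi(t)-\xi'(t)|=o(t^\beta)$ as $t\to\infty$, and \emph{equivalent at zero} if this holds as $t\to0$. The distance between $S^\tau\xi$ and $S^\tau\xi'$ then tends to zero as $\tau\to+\infty$ or $\tau\to-\infty$, respectively. A \emph{test function} is a bounded uniformly continuous function on path space. Two orbits of $\hat X^s$ are \emph{asymptotic} if their distance in $\Sph\times\R$ tends to zero.

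\begin{lemma}\label{lem:eq}
The family $\{\Phi(x):|x|\le1\}$ is precompact. Each path $\Phi(x)$ is equivalent to its time shifts. If the $\hat X^s$-orbits of $x$ and $x'$ are asymptotic as $s\to+\infty$, then $\Phi(x)$ and $\Phi(x')$ are equivalent. Two solutions leaving the origin at $t=0$ are equivalent at zero if their $\hat X^s$-orbits are asymptotic as $s\to-\infty$.
\end{lemma}

\subsection{Stochastic regularization}

\begin{definition}\label{def:reg}
A \emph{stochastic regularization} of the solution starting at $x_0\in\D(\A_-)$ is a family of random paths $x^\nu$ and times $t^\nu_\ent\le t^\nu_\esc$ with the following properties.
\begin{enumerate}
\item $x^\nu(t)=\Phi^t(x_0)$ for $t\le t^\nu_\ent$, and $x^\nu(t)=\Phi^{t-t^\nu_\esc}(x^\nu_\esc)$ for $t\ge t^\nu_\esc$.
\item In probability as $\nu\searrow0$, both times tend to $t_b$ and the supremum of $|x^\nu|$ between them tends to zero.
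\item The point $x^\nu_\esc/\nu$ has a density on $\D(\A_+)$, and these densities are precompact in $L^1$ along every sequence $\nu_n\searrow0$.
\end{enumerate}
\end{definition}

This includes the regularizations of type $\A_-\to\A_+$ in \cite[Definition~2]{DMR}, with the entry and escape points joined by a segment. There $t^\nu_\ent$ is the time of entry into the ball of radius $\nu$, $t^\nu_\esc=t^\nu_\ent+T\nu^{1-\alpha}$, and the densities converge in $L^1$. Our necessity proofs use only such regularizations, with a density independent of $\nu$.

\begin{proposition}\label{prop:E}
Property {\rm(E)} holds if and only if $\Phi(\nu x)$ converges in law to $\bP$ as $\nu\searrow0$ for every random point $x\in\D(\A_+)$ with a density.
\end{proposition}

\subsection{Regularization by white noise}\label{sec:sde}
For $-1<\alpha<1$, the field $f$ is locally in $L^q$ for some $q>d$ and grows sublinearly. Hence
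\begin{equation}\label{unit}
d\xi=f(\xi)\,dt+dW
\end{equation}
has a unique global strong solution, which is a strong Markov process \cite{KR}. We use two standard facts. By Girsanov's theorem, its law on a bounded time interval is equivalent to Wiener measure; so $\xi(t)\ne0$ for all $t>0$, and the transition densities are positive almost everywhere. By interior parabolic estimates, the time-one transition density depends continuously in $L^1$ on the starting point.

Put $\kappa=(1+\alpha)/2$ and $\nu=\eps^{1/\kappa}=e^{-\beta\tau}$. Brownian scaling shows that $x^\eps$ has the law of $S^\tau\xi$, where $\xi$ solves \eqref{unit} with $\xi(0)=x_0/\nu$. Let $\E$ be the event that $\xi$ escapes along $\A_+$, and let $p(x)=\mathbb P_x(\E)$. Escape is invariant under scaling and time shifts. Therefore $p$ is continuous, $p(\xi(t))$ is a martingale, and $\mathbb P(\E^\eps)=p(x_0/\nu)$.

\section{Spontaneous stochasticity with the Lorenz attractor, and counterexamples}\label{sec:ex}

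\subsection{The Lorenz example}
In \cite[Section~3]{DMR}, $d=4$ and $\alpha=1/3$. The angular flow has a linearly stable equilibrium $\A_-$ and a smooth copy $\A_+$ of the classical Lorenz attractor, on which $\Fr=-y_0$ is positive and not constant. Convergence for this system was observed there numerically.

By Tucker's theorem \cite{Tuc}, $\A_+$ is a singular hyperbolic attractor; see also \cite{AM}. As described in \cite[Section~2]{LMP}, the quotient of its return map by stable leaves is a map of $[-1,1]$, undefined at $0$, under which every open interval eventually covers $(0,1)$. One more iterate covers $(-1,0]$, and the endpoints are mapped into $(-1,1)$. So the preimages of every interior point are dense, and $\A_+$ is of class (S). Condition (N) holds at the equilibrium.

The field $F$ of this example is smooth near $\A_+$ and has a Lipschitz derivative elsewhere. This suffices, since our proofs use second derivatives only near the hyperbolic sets. Theorem~\ref{th:hyp} thus gives (E) for this system, and parts (i) and (ii) of Theorem~\ref{th:noise} apply.

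We have not verified (M) for $\Fr=-y_0$. However, take any smooth $\Fr$ that is positive on $\A_+$ and negative on the compact set $\Sph\setminus\B(\A_+)$. These two sets form a Morse decomposition as in (M). For every such $\Fr$, the solutions of \eqref{sde} converge in law to $x^*$ without conditioning.

\subsection{Mixing of the angular flow is neither necessary nor sufficient}
Let $V$ be a smooth field on $\mathbb S^3$ that has a sink and, inside a solid torus, the time-one suspension $\A_+$ of the Plykin attractor. Let $k>0$ be a smooth function whose integrals over two periodic orbits of $V$ in $\A_+$ are rationally independent. In both examples below, $\Fr$ is taken negative at the sink.

First take $\Fs=V/k$, with $\Fr=1/k$ near $\A_+$. The angular flow has two incommensurable periods, so it converges to equilibrium (apply Theorems~\ref{th:hyp} and~\ref{th:gen} with $\Fr=1$). But every $\oint\Fr\,ds$ is an integer, and the limit fails to exist for some regularization. Thus the theorem of \cite{DMR} is false under their assumptions (a)--(c) alone, even for a mixing hyperbolic attractor.

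Next take $\Fs=V$, with $\Fr=k$ near $\A_+$. The angular flow is not mixing, but (N) holds, and hence so does (E).

\section{Proofs}\label{sec:proofs}

The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Proofs of Proposition~\ref{prop:P}, Lemma~\ref{lem:eq} and Proposition~\ref{prop:E}}

\begin{proof}[Proof of Proposition~\ref{prop:P}]
The lower bound on $G$ follows from the boundedness of $\Fr$. For $\mu$-almost every $y$ we have $I_s(y)/s\to\Lambda$ as $s\to\pm\infty$, so $G(y)<\infty$. The solution is
\[
\eta_y(t(s))=G(y)^{-\beta}e^{I_s(y)}X^sy,\qquad t(s)=\frac1{G(y)}\int_{-\infty}^se^{(1-\alpha)I_{s'}(y)}ds'.
\]
With $\tau=\log t(s)$, we find $d\tau/ds=1/G(X^sy)$ and $S^\tau\eta_y=\eta_{X^sy}$. So $S^\tau$ acts on these solutions as a time change of $X^s$, and $G^{-1}\mu$ is a finite ergodic invariant measure for this time change.
\end{proof}

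\begin{proof}[Proof of Lemma~\ref{lem:eq}]
Along a solution, $u=|x|^{-\alpha}x$ satisfies $du/dt=\Fs(y)+(1-\alpha)\Fr(y)y$. Thus $u$ is Lipschitz in $t$, with a uniform constant. Since $x=|u|^{\beta-1}u$, the first two claims follow, and it suffices to prove that $|u(t)-u'(t)|=o(t)$ in the other two.

Let $t(s)$ and $t'(s)$ be the physical times along two asymptotic orbits. The ratio of their derivatives tends to $1$. So either both solutions eventually vanish, or $t(s)/t'(s)\to1$. In the second case $|u(t(s))-u'(t'(s))|=o(|u(t(s))|)=o(t(s))$, and the Lipschitz bound allows us to replace $t'(s)$ by $t(s)$. The argument for $s\to-\infty$ is the same.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:E}]
Convergence for each fixed density implies uniform convergence on $L^1$-compact sets of densities. Hence $\Phi(x^\nu_\esc)$ converges in law to $\bP$, and conditions (1) and (2) of Definition~\ref{def:reg} give $x^\nu\to x^*$. For the converse, take $x^\nu_\esc=\nu x$.
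\end{proof}

\subsection{Proof of Theorem~\ref{th:hyp}}
We use the following facts; see \cite{BR} for class (U), \cite{APPV,AM} for class (S), and \cite{LY} for the positivity of the unstable densities.
\begin{enumerate}
\item[(F1)] A neighborhood of $\A_+$ is foliated continuously by uniformly contracted stable leaves, and the holonomies between transversals are absolutely continuous.
\item[(F2)] Let $\Gamma$ have full $\mu$-measure. Then $\mu$-almost every point lies in an open strong unstable disc $\Delta\subset\A_+$, exponentially contracted in backward time, almost every point of which belongs to $\Gamma$. The disc $\bigcup_{|s|<\delta}X^s\Delta$ is transverse to the stable leaves.
\end{enumerate}
By (F1) and the SRB property, an invariant union of stable leaves of Lebesgue measure zero also has $\mu$-measure zero. The density of weak stable manifolds required in (S) holds in class (U) as well.

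Let $Q$ be the law of $\Phi(x)$, where $x\in\D(\A_+)$ has a density. Let $\varphi$ be a test function and let $\tau_n\to\infty$. By \eqref{scal} and Proposition~\ref{prop:E}, we must show that $\int\varphi\circ S^{\tau_n}dQ\to\int\varphi\,d\bP$ along a subsequence.

\smallskip\noindent\emph{Step 1: a weak limit.}
Pass to a subsequence along which $\varphi\circ S^{\tau_n}$ converges weakly in $L^2(\bP+Q)$. By Mazur's lemma, there are convex combinations $\psi_k$ of $\{\varphi\circ S^{\tau_n}:n\ge k\}$ that converge to the weak limit almost everywhere. Define $\psi=\limsup\psi_k$ on all paths. Then $\psi$ is constant on equivalence classes, and $\int\psi\,d\bP=\int\varphi\,d\bP$. It remains to show that $\psi$ is $(\bP+Q)$-almost everywhere constant.

Let $\mathcal I\subset L^2(\bP)$ be the closed $S^\tau$-invariant subspace of functions that, on a set of full measure, take equal values on paths equivalent at zero. The preceding argument in backward time shows that weak limits of $g\circ S^{-\tau_n}$ belong to $\mathcal I$ for test functions $g$, and hence for all $g\in L^2(\bP)$. If $g\perp\mathcal I$, these limits are also orthogonal to $\mathcal I$, so they vanish. Therefore $\langle\psi,g\rangle=\lim\langle\varphi,g\circ S^{-\tau_n}\rangle=0$, and $\psi\in\mathcal I$.

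\smallskip\noindent\emph{Step 2: invariance.}
Put $\Psi(y,\rho)=\psi(\Phi(e^\rho y))$. By \eqref{scal} and the precompactness in Lemma~\ref{lem:eq}, the functions $\rho\mapsto\psi_k(\Phi(e^\rho y))$ are locally equicontinuous. So $\Psi$ is continuous in $\rho$. By the same lemma, $\Psi$ is invariant under $\hat X^s$ and takes equal values at forward asymptotic points.

There is also a set $\Gamma$ of full $\mu$-measure such that $\Psi(y,\rho)=\Psi(y',\rho')$ whenever $y,y'\in\Gamma$ and the two points are backward asymptotic. To see this, consider the solution that leaves the origin at $t=0$ and passes through $(y,\rho)$. It is equivalent to $\Phi(e^\rho y)$, and it runs through the $S^\tau$-orbit of $\eta_y$ as $\rho$ varies. By Fubini's theorem, for $\mu$-almost every $y$ it belongs, for almost every $\rho$, to the set of full measure provided by $\psi\in\mathcal I$. Lemma~\ref{lem:eq} now gives $\Psi(y,\rho+a)=\Psi(y',\rho'+a)$ for almost every $a$, and continuity gives it for $a=0$.

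\smallskip\noindent\emph{Step 3: a continuous phase.}
Choose $y\in\Gamma$ and $\Delta\ni y$ as in (F2). Let $g=\Psi(y,\cdot)$, and let $\Pi\subset\R$ be the closed group of periods of $g$. For $y'\in\Delta$ put
\[
H(y')=\int_{-\infty}^0\big(\Fr(X^sy')-\Fr(X^sy)\big)\,ds .
\]
This function is continuous, and $(y',\rho+H(y'))$ is backward asymptotic to $(y,\rho)$. Hence $\Psi(y',\rho)=g(\rho-H(y'))$ for almost every $y'\in\Delta$ and all $\rho$.

Let $O$ be the union of the weak stable manifolds of the points of $\Delta$. For $z$ near a given point of $O$, there are a fixed time $T$ and continuous functions $y'(z)\in\Delta$ and $s(z)$ such that $X^Tz$ lies on the local stable leaf of $X^{s(z)}y'(z)$. In particular, $O$ is open. By (F1), $y'(z)\in\Gamma$ for almost every $z$. Up to a time shift, $(z,\rho)$ is forward asymptotic to $(y'(z),\rho-H_1(z))$. The function $H_1$ is continuous, because the integral of the difference of $\Fr$ along two orbits in a local stable leaf converges uniformly. So, locally on $O$,
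\[
\Psi(z,\rho)=g(\rho-H(z))\qquad\text{for almost every $z$ and all $\rho$},
\]
with a continuous function $H$. Two such local functions differ by elements of $\Pi$. They therefore define a continuous map $H:O\to\R/\Pi$, and the invariance of $\Psi$ gives
\begin{equation}\label{cob}
H(X^sz)=H(z)+I_s(z)\pmod\Pi .
\end{equation}

The set $O$ is an open union of weak stable manifolds and meets $\A_+$. By density, it contains every non-equilibrium point of $\A_+$. Being open and invariant, it then contains every point of $\B(\A_+)$ that does not converge to an equilibrium. The equilibria are saddles, so $O$ has full measure in the basin.

\smallskip\noindent\emph{Step 4: condition {\rm(N)} implies $\Pi=\R$.}
By \eqref{cob}, $\Pi$ contains every $\oint\Fr\,ds$. This settles the first case of (N).

Suppose that $\Fr(\sigma)\ne0$ at an equilibrium $\sigma\in\A_+$. By transitivity, $\A_+$ contains a point $z_-\ne\sigma$ of the local stable manifold of $\sigma$. It also contains a point $z_+\ne\sigma$ of the local unstable manifold. In Hartman--Grobman coordinates, we find points $z_T$, continuous in $T$, such that as $T\to\infty$
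\[
z_T\to z_-,\qquad X^Tz_T\to z_+,\qquad I_T(z_T)=\Fr(\sigma)T+o(T).
\]
By \eqref{cob}, the continuous unbounded function $I_T(z_T)$ converges modulo $\Pi$. This is impossible if $\Pi$ is discrete, so $\Pi=\R$.

Thus $g$ is a constant, and $\Psi(z,\cdot)$ equals this constant for Lebesgue almost every $z\in\B(\A_+)$. The exceptional set is an invariant union of stable leaves, so it is also $\mu$-null. Hence $\psi$ is $(\bP+Q)$-almost everywhere constant, which proves (E).

\smallskip\noindent\emph{Step 5: necessity in class {\rm(U)}.}
By Proposition~\ref{prop:P}, the path $\Phi(y)$ is generic for $\bP$ under $S^\tau$ when $y$ belongs to a set $\Gamma$ of full $\mu$-measure. As in Step 3, almost every point of the basin lies on the weak stable manifold of a point of $\Gamma$, and so has the same property. Averaging over $\log\nu$, we see that $\bP$ is the only possible limit of the laws of $\Phi(\nu x)$.

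If (N) fails, all the integrals $\oint\Fr\,ds$ lie in $\ell\mathbb Z$ for some $\ell>0$. Liv\v sic's theorem \cite{Liv} then gives a H\"older solution $H_0:\A_+\to\R/\ell\mathbb Z$ of \eqref{cob} with $\Pi=\ell\mathbb Z$. Extend $H_0$ to a H\"older map on a neighborhood. Orbits approach $\A_+$ exponentially, so $H(z)=\lim_{s\to\infty}(H_0(X^sz)-I_s(z))$ exists locally uniformly and solves \eqref{cob} on the basin. Thus
\[
\chi(y,\rho)=\exp\big(2\pi i(\rho-H(y))/\ell\big)
\]
is a continuous first integral on $\D(\A_+)$. Choose $x$ with a density and with $\mathbb E\chi(x)\neq0$. Then $\mathbb E\chi(\Phi^1(\nu x))=\nu^{2\pi i/\ell}\,\mathbb E\chi(x)$ has no limit. The time-one marginal of $\bP$ is concentrated on the open set $\D(\A_+)$, where $\chi$ is continuous. So $\Phi(\nu x)$ does not converge to $\bP$, and the regularization with $x_\esc^\nu=\nu x$ has no limit. \qed

\subsection{Proof of Theorem~\ref{th:gen}}
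Here $G$ is finite and continuous on $\A_+$. For $z\in\A_+$, let $\zeta_z$ be the solution that leaves the origin at $t=0$ and crosses the unit sphere at $z$. The map $\zeta$ is continuous and $S^\tau\zeta_z=\zeta_{Z^{\beta\tau}z}$. By uniqueness away from the origin, $z\mapsto\zeta_z(t')$ is injective for each $t'>0$.

The measure $\mu_Z=\Lambda^{-1}\Fr\,\mu$ is ergodic for $Z^\rho$. For $\mu$-almost every $z$, the paths $\zeta_z$ and $\eta_z$ lie on one $S^\tau$-orbit and are generic for $\zeta_*\mu_Z$ and $\bP$, respectively. Hence $\zeta_*\mu_Z=\bP$.

Let $y\in U$ and $\nu_n\to0$, and suppose that $Z^{-\log\nu_n}y\to z$. Any limit point $\xi$ of $\Phi(\nu_ny)$ starts at the origin and satisfies $|\xi(t')|^{1-\alpha}\ge ct'$. It is therefore a solution for $t'>0$, and it crosses the unit sphere at $z\in\A_+$. So $\xi=\zeta_z$. It follows that, for every probability $m$ on $U$,
\begin{equation}\label{transfer}
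Z^{-\log\nu_n}_*m\to m'\quad\Longrightarrow\quad\Phi(\nu_ny)\to\zeta_*m'\ \text{ in law, where }y\sim m.
\end{equation}

Assume (iii), and let $x\in\D(\A_+)$ have a density. Almost every solution eventually enters the cone over $U$, and time shifts give equivalent paths. So we may assume that $x$ lies in this cone. Conditioning on $|x|$ and applying \eqref{transfer}, we obtain $\Phi(\nu x)\to\bP$ in law. This proves (i), which implies (ii).

Assume (ii). Let $y\sim m$, where $m$ is absolutely continuous on $U$, and let $a$ be independent and uniform in $[0,1]$. Since $f$ is transverse to the sphere over $U$, the point $x=\Phi^a(y)$ has a density. Moreover, $\Phi(x)$ is equivalent to $\Phi(y)$. Apply (ii) with $x^\nu_\esc=\nu x$. By \eqref{transfer} and the injectivity of $z\mapsto\zeta_z(t-t_b)$, the measures $Z^\rho_*m$ have only one limit point. By (b), almost every point of $U$ is generic for $\mu_Z$ under $Z^\rho$, so this limit point is $\mu_Z$. \qed

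\subsection{Proof of Theorem~\ref{th:noise}}

\begin{lemma}\label{lem:PH}
Attractors of class {\rm(U)} or {\rm(S)} satisfy {\rm(PH)}.
\end{lemma}

\begin{proof}
Let $m$ be ergodic. If it sits at an equilibrium, then \eqref{gap} follows from area expansion. Otherwise its exponents on $E^{cu}$ are nonnegative, and the right side of \eqref{gap} is the sum of its positive exponents. By Ruelle's inequality and \cite{LY}, \eqref{gap} holds unless $m$ is an SRB measure. In that case its generic points have positive volume by (F1), so $m=\mu$. The general case follows by ergodic decomposition.
\end{proof}

\subsubsection*{Random maps}
Fix a step length $N$, to be taken large. Put $\phi=\hat X^N$, and let $\theta(x)=\int_0^N|\hat X^sx|^{1-\alpha}ds$ be the physical duration of this step, where $|\cdot|$ is the norm in $\R^d$. For a solution of \eqref{unit}, define
\[
T_0=0,\qquad z_k=(y_k,\rho_k)=\xi(T_k),\qquad T_{k+1}=T_k+\theta(z_k).
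\]
The processes $B_k(s)=\theta(z_k)^{-1/2}\big(W(T_k+s\theta(z_k))-W(T_k)\big)$, $0\le s\le1$, are independent Brownian motions. We have $z_{k+1}=\phi_{B_k}(z_k)$, where $\phi_b(x)=w(1)$ and
\[
w(s)=x+\theta(x)\int_0^sf(w(s'))\,ds'+\theta(x)^{1/2}b(s).
\]
For $k\ge1$, the point $z_k$ has a density and is independent of $(B_j)_{j\ge k}$.

After division by $|x|$, the forcing has size of order $e(x,b)=|x|^{-\kappa}\|b\|_\infty$. When this is small, Gr\"onwall's inequality over one step shows, in the coordinates $(y,\rho)$, that $w$ stays within $Ce(x,b)$ of the unforced solution and that
\begin{equation}\label{step}
|\phi_b(x)-\phi(x)|+\|D\phi_b(x)-D\phi(x)\|\le Ce(x,b).
\end{equation}
Put $e_k=e(z_k,B_k)$. We call step $k$ \emph{good} if $e_k\le e_*$, where $e_*$ is a small threshold. Given the past,
\begin{equation}\label{bad}
\mathbb P(\text{step $k$ is not good})\le C\exp(-ce^{2\kappa\rho_k}).
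\end{equation}

We also need a density bound. Let $\rho_0=a$ be large. Outside an event of probability $Ce^{-a}$, the radius stays comparable to $e^a$ during the first step, so the drift is at most $Ce^a$. Apply Girsanov's theorem and Pinsker's inequality on the last $e^{-4a}$ units of time, comparing with a Gaussian. This shows that
\begin{equation}\label{dens}
\begin{gathered}
\text{the law of $z_1$ is within $Ce^{-a}$, in total variation,}\\
\text{of a measure on $\{|\rho-a|\le C\}$ with density at most $e^{Ca}$.}
\end{gathered}
\end{equation}

\subsubsection*{Volumes}
Let $\A\ne\Sph$ be a compact invariant set with a dominated splitting $E^s\oplus E^{cu}$, where $E^s$ is uniformly contracted. We use a stereographic chart containing $\A$, so that $(y,\rho)\in\R^d$. Distances and volumes near $\A$ refer to these coordinates. The derivative $D\hat X^s$ does not depend on $\rho$ and preserves the bundles
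\[
\hat E^s=\Big\{\Big(v,-\int_0^\infty d\Fr(DX^sv)\,ds\Big):v\in E^s\Big\},\qquad \hat E^{cu}=E^{cu}\oplus\R .
\]
The first is uniformly contracted. On the second, the Jacobian equals that on $E^{cu}$, and
\begin{equation}\label{lift}
\|D\hat X^{-s}|_{\hat E^{cu}}\|\le C(1+s)\max\Big(1,\max_{0\le s'\le s}\|DX^{-s'}|_{E^{cu}}\|\Big).
\end{equation}
It follows that this splitting is dominated too. Extend both bundles continuously to a neighborhood of $\A$.

Take $N$ large. Consider a sequence $(z_k)$ for which $\dist(y_k,\A)$ and $|z_{k+1}-\phi(z_k)|$ are uniformly small. By the cone criterion for domination, the matrices $A_k=D\phi(z_k)$ have an invariant splitting $E^s_k\oplus E^{cu}_k$ with bounded projections $\pi^s_k,\pi^{cu}_k$ and
\[
\|A_k|_{E^s_k}\|\le e^{-\lambda},\qquad \|A_k|_{E^s_k}\|\,\|(A_k|_{E^{cu}_k})^{-1}\|\le\tfrac12,
\]
for a fixed $\lambda>0$. It is obtained by pushing $\hat E^{cu}$ forward from the first index and pulling $\hat E^s$ back from the last index, or from infinity. It approaches $\hat E^s\oplus\hat E^{cu}$ uniformly as the two small quantities tend to zero. Put $J_n=\prod_{k<n}|\det A_k|_{E^{cu}_k}|$.

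\begin{lemma}\label{lem:vol}
Let $Q_0,\dots,Q_n$ be convex sets. For $k<n$, let $\psi_k$ be a $C^1$ map with $\|D\psi_k-A_k\|\le\delta_k$ on $Q_k$, where the $\delta_k$ are smaller than a fixed constant. Let $K$ be the set of $x\in Q_0$ whose successive images $x_k$ lie in $Q_k$ for all $k\le n$. Put $\Theta(x)=\big(\pi^s_0(x-z_0),\pi_n^{cu}(x_n-z_n)\big)$. Then
\[
\Leb(K)=e^{O(1+\sum\delta_k)}\,J_n^{-1}\Leb(\Theta K).
\]
\end{lemma}

\begin{proof}
Matrices within $\delta_k$ of $A_k$ are invertible and preserve the cones $|\pi^sv|\le|\pi^{cu}v|$. By convexity, the differences $x_k-x'_k$ evolve under such matrices. So if $x\ne x'$ and $\pi_0^s(x-x')=0$, then $\pi_n^{cu}(x_n-x_n')\ne0$. Thus $\Theta$ is injective on $K$.

The derivative $D\Theta$ is block triangular. The image of $E_0^{cu}$ at time $k$ is the graph of a map $L_k:E^{cu}_k\to E^s_k$ with $\|L_k\|\le1$. Step $k$ contributes to the determinant the factor
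\[
\det\big(\pi^{cu}_{k+1}D\psi_k(\mathrm{Id}+L_k)\big)=(1+O(\delta_k))\det A_k|_{E_k^{cu}},
\]
because $\pi_{k+1}^{cu}A_kL_k=0$. The claim follows by a change of variables.
\end{proof}

Define the empirical measures $m_n=(nN)^{-1}\sum_{k<n}\int_0^N\delta_{X^sy_k}\,ds$.

\begin{lemma}\label{lem:LD}
Let $\M$ be a closed set of probabilities on $\Sph$. Suppose that every invariant measure in $\M$ carried by $\A$ satisfies \eqref{gap}. Then there are a neighborhood $U$ of $\A$ and $e_*,c,C>0$ with the following property. For every $a\in\R$ and every forcing sequence $(b_k)$, the set of $z_0$ such that
\[
\rho_0\in[a,a+1],\qquad y_k\in U\text{ and }e_k\le e_*\text{ for }k<n,\qquad m_n\in\M,
\]
has volume at most $Ce^{-cn}$. The same holds for smaller $U$ and $e_*$.
\end{lemma}

\begin{proof}
Let $J$ be a positive continuous extension of $|\det DX^N|_{E^{cu}}|$. As $U$ shrinks to $\A$, $e_*\to0$ and $n\to\infty$, the measures $\tilde m_n=n^{-1}\sum_{k<n}\delta_{y_k}$ of the orbits in question accumulate on $X^N$-invariant measures $m$ on $\A$ whose time averages lie in $\M$. Time averaging changes neither the entropy $h$ of $X^N$ nor the integral of $\log J$. So $5\eta:=\int\log J\,dm-h>0$ for each such $m$. By compactness, it suffices to prove the bound for the orbits with $\tilde m_n$ in some neighborhood of one such $m$.

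Take $\delta>0$ small and a finite partition $\mathcal P$ of the sphere with diameter less than $\delta$ and $m$-null boundaries. For large $L$, there is a positive probability vector $q$ on the atoms of $\mathcal P^L=\bigvee_{j<L}X^{-jN}\mathcal P$ with $-\int\log q\,dm<L(h+\eta)$. If $\tilde m_n$ is close to $m$, then
\[
-\sum_{k<n}\log q(y_k)\le nL(h+\eta),\qquad\sum_{k<n}\log J(y_k)\ge n\Big(\int\log J\,dm-\eta\Big).
\]
Hence, for some residue $i$ modulo $L$, we have $\prod_{k\equiv i}q(y_k)\ge e^{-n(h+\eta)}$. Label the orbit by $i$, by the atoms of $\mathcal P^L$ at the times $k\equiv i$, and by the atoms of $\mathcal P$ at the times $k<i$. Since $q$ is a probability vector, there are at most $Ce^{n(h+\eta)}$ labels.

If $e_*$ is small in terms of $L$ and $\delta$, the angular parts of two orbits with the same label stay within $2\delta$ for $k<n$. Take one of them as the reference sequence. Apply Lemma~\ref{lem:vol} with $\psi_k=\phi_{b_k}$, the convex sets
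\[
Q_k=\{|y-y_k|\le2\delta,\ \ |\rho-a|\le Cn,\ \ e^{-\kappa\rho}\|b_k\|_\infty\le e_*\},\qquad k<n,
\]
and a ball $Q_n$ of radius $Cn$. By \eqref{step}, we may take $\delta_k=C(\delta+e_*)$. For $\delta$, $e_*$ and $U$ small, the initial points with a given label therefore have volume at most $Cn^d\exp(3\eta n-n\int\log J\,dm)$. The sum over all labels is at most $Cn^de^{-\eta n}$.
\end{proof}

\subsubsection*{Escape}

\begin{lemma}\label{lem:esc}
The function $p$ is positive. Under {\rm(M)}, the process $\xi$ almost surely escapes along a piece of type $(1)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:LD} to $\A_+$ and $\M=\{m:\int\Fr\,dm\le\Lambda/2\}$. Choose $U$ trapping, and $e_*$ so small that good steps preserve $U$. Along good steps, $\rho_n-\rho_0=nN\int\Fr\,dm_n+O(ne_*)$. Suppose that $z_0$ has density at most $D$, with $y_0\in U$ and $\rho_0$ in an interval of bounded length. For small $e_*$ and outside an event of probability $CDe^{-cn_1}$, we then have
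\begin{equation}\label{grow}
\rho_n\ge\rho_0+nN\Lambda/4\quad\text{for every $n\ge n_1$ such that the first $n$ steps are good.}
\end{equation}
If all steps are good and \eqref{grow} holds, then almost surely $e_n\to0$ and $\dist(y_n,\A_+)\to0$. Since $\log T_n=O(n)$, the event $\E$ occurs.

Take $z_0$ uniform in $U\times[a,a+1]$. Choose $n_1$ large and then $a$ large. By \eqref{bad} and \eqref{grow}, $\E$ has probability at least $1/2$. So $p>0$ on a set of positive measure. Since the transition densities are positive, $p>0$ everywhere.

Now assume (M), and let $\rho_0=a$ be large. We claim that, with probability at least $1-Ce^{-a}$, either $\xi$ escapes along a piece of type (1) or $\rho_n\le a-1$ for some $n$. We call the second event a \emph{drop}.

Choose small, well separated neighborhoods $U_i$ of the pieces, and let $V$ be the function in the Morse decomposition. For small $e_*$, a good step starting outside $\bigcup U_i$ lowers $V$ by at least some $c_0>0$. Fix a finite $c_0/4$-dense set of levels $v$ that avoids the values of $V$ on the pieces. After decreasing $e_*$, good steps preserve each set $\{V\le v\}$. A run of good steps therefore spends a bounded number of steps outside $\bigcup U_i$, and it makes a bounded number of visits to the $U_i$.

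Consider a visit that begins before any drop, at a height $\rho\le Ca$. After one more step, \eqref{dens} provides a density bound $D=e^{Ca}$, at a cost of $Ce^{-a}$ in probability.
\begin{itemize}
\item For type (2), each good step lowers $\rho$ by a fixed amount. The visit ends or a drop occurs within $Ca$ steps.
\item For type (3), every invariant measure satisfies \eqref{gap}, because a basic set that is not an attractor has negative pressure for the unstable Jacobian \cite[Theorem~5.6]{BR}; for an equilibrium this is immediate. Apply Lemma~\ref{lem:LD} with $\M$ the set of all probabilities. The visit ends within $Ca$ steps, except with probability $e^{-a}$.
\item For type (1), \eqref{grow} holds with $n_1=Ca$, except with probability $e^{-a}$.
\end{itemize}
In the first two cases, the next visit again begins at a height at most $Ca$, with a larger constant. By \eqref{bad}, the probability that a step fails to be good before a drop is $O(e^{-a})$, both during these $O(a)$ steps and along \eqref{grow}. This proves the claim.

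Apply the claim after each drop. The errors are summable, so there is $a_*$ such that, from any point and with probability at least $1/2$, the process escapes or reaches the ball $|x|\le e^{a_*}$. On this ball $p$ has a positive minimum. Hence the probability $\bar p(x)$ of escape along some piece of type (1) is bounded below. By L\'evy's zero-one law, $\bar p(\xi(t))$ converges to the indicator of this event, which is thus almost sure.
\end{proof}

\subsubsection*{Coupling with deterministic solutions}

\begin{lemma}\label{lem:couple}
For every $x\neq0$ and every test function $\varphi$,
\[
\lim_{\tau\to\infty}\mathbb E_x\big[\varphi(S^\tau\xi)\,\mathbf 1_\E\big]=p(x)\int\varphi\,d\bP .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: escaping orbits are generic.}
On $\E$ we have $\theta(z_k)\to\infty$. So eventually $T_k\ge k$, and the radius $e^{\rho_k}$ exceeds a positive power of $k$. Since $\|B_k\|_\infty=O(\sqrt{\log k})$ almost surely, $e_k\to0$.

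Fix $n_0\ge1$, the forcing $(B_k)_{k\ge n_0}$, and a closed set $\M\not\ni\mu$. By (PH), Lemma~\ref{lem:LD} and the Borel--Cantelli lemma, the following holds for almost every $z_{n_0}$: if its orbit stays in $U$ with good steps, then its empirical measures lie in $\M$ only finitely often. The point $z_{n_0}$ has a density and is independent of the forcing. Taking countably many $n_0$ and $\M$, we conclude that $m_n\to\mu$ almost surely on $\E$. In particular, $\rho_n/n\to N\Lambda$.

Fix $\gamma>0$ with $6\gamma<\min(\lambda,\kappa N\Lambda)$, and write $A_{j,k}=A_{k-1}\cdots A_j$. We claim that almost surely on $\E$, for all large $n_0$,
\begin{equation}\label{temp}
e_k\le e^{-6\gamma k},\qquad\big\|(A_{j,k}|_{E_j^{cu}})^{-1}\big\|\le e^{\gamma k}\qquad(n_0\le j\le k),
\end{equation}
where the splitting is constructed from time $n_0$ on. The first bound follows from the growth of $\rho_k$.

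For the second, let $a_L(y)=\log^+\|(D\phi^L|_{\hat E^{cu}(y)})^{-1}\|$, extended continuously from $\A_+$. By (PH) and \eqref{lift}, $\int a_L\,d\mu=o(L)$. Along an orbit segment of length $N$ in $\A_+$, the function $a_L$ varies by at most a constant $C$ independent of $L$. Hence
\[
\limsup_{k\to\infty}\frac1k\sum_{i<k}a_L(y_i)\le\int a_L\,d\mu+C .
\]
Choose $L$ with $\int a_L\,d\mu+C+1<\gamma L$. For $n_0$ large and $i\geq n_0$, we have $\log\|(A_{i,i+L}|_{E_i^{cu}})^{-1}\|\le a_L(y_i)+1$. Cut $[j,k]$ into blocks of length $L$ and average over the $L$ possible offsets. The logarithm of the norm in \eqref{temp} is then at most $L^{-1}\sum_{i<k}(a_L(y_i)+1)+C_L$. This is at most $\gamma k$ for large $k$, which proves the claim.

Let $\E_{n_0}$ be the event that $\E$ occurs, that $y_k$ stays in a fixed small neighborhood of $\A_+$ for $k\ge n_0$, and that \eqref{temp} holds. It depends only on $z_{n_0}$ and $(B_k)_{k\ge n_0}$, and $\mathbb P_x(\E\setminus\E_{n_0})\to0$. Fix a large $n_0$ and fix the forcing. Let $K$ be a compact set of values of $z_{n_0}$ for which $\E_{n_0}$ holds.

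\smallskip\noindent\emph{Step 2: two volume bounds.}
For sequences indexed by $n_0\le k\le n$, put
\[
d_n(z,z')=\max\Big(\max_{n_0\le k<n}e^{3\gamma k}|z_k-z'_k|,\ e^{5\gamma n}|z_n-z_n'|\Big).
\]
Let $z$ be the noisy orbit of a point of $K$. Put $V_n(z)=e^{-5\gamma n\dim\hat E^{cu}}/J_n$, where the product defining $J_n$ now starts at $n_0$. On balls of radius $e^{-3\gamma k}$ about $z_k$, both $D\phi_{B_k}$ and $D\phi$ are within $Ce^{-3\gamma k}$ of $A_k$. These errors are summable. By Lemma~\ref{lem:vol}, the points whose \emph{noisy} orbits are within $d_n$-distance $1$ of $z$ have volume at most $CV_n(z)$.

We claim that the set $B(z)$ of points whose \emph{deterministic} orbits are within $d_n$-distance $1/3$ of $z$ has volume at least $cV_n(z)$. The constant may depend on $n_0$, but not on $n$ or $z$.

The sequence $z_k+v_k$ is an orbit of $\phi$ if $v_{k+1}=A_kv_k+g_k(v_k)$, where $g_k(v)=\phi(z_k+v)-z_{k+1}-A_kv$. For $|v|\le e^{-3\gamma k}$ we have $|g_k(v)|\le Ce^{-6\gamma k}$. Take $a\in E^s_{n_0}$ and $b\in E^{cu}_n$ with $|a|\le e^{-6\gamma n_0}$ and $|b|\le\frac14e^{-5\gamma n}$. Consider the system
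\begin{align*}
\pi^s_kv_k&=A_{n_0,k}\,a+\sum_{n_0\le j<k}A_{j+1,k}\,\pi^s_{j+1}g_j(v_j),\\
\pi^{cu}_kv_k&=A_{k,n}^{-1}\,b-\sum_{k\le j<n}A_{k,j+1}^{-1}\,\pi^{cu}_{j+1}g_j(v_j).
\end{align*}
Suppose that $|v_j|\le\frac13e^{-3\gamma j}$ for all $j$. Since $6\gamma<\lambda$, the first right side is at most $Ce^{-6\gamma k}$. By \eqref{temp}, the second is at most $Ce^{-4\gamma k}$. These constants do not depend on $n_0$. For large $n_0$, Brouwer's theorem therefore gives a solution with $|v_k|\le\frac13e^{-3\gamma k}$. It defines an orbit of $\phi$, and $|v_n|\le|b|+Ce^{-6\gamma n}\le\frac13e^{-5\gamma n}$. So $\Theta(B(z))$ contains every such pair $(a,b)$, and the claim follows from Lemma~\ref{lem:vol}.

\smallskip\noindent\emph{Step 3: the coupling.}
Among the noisy orbits of points of $K$, choose a maximal family $z^1,\dots,z^M$ with mutual $d_n$-distances greater than $1$. Partition $K$ into Borel sets $K_i$ whose orbits are within distance $1$ of $z^i$. The sets $B(z^i)$ are disjoint, and $\Leb(K_i)\le C\Leb(B(z^i))$ by Step 2. The measure
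\[
\sum_i\Leb|_{K_i}\otimes\frac{\Leb|_{B(z^i)}}{\Leb(B(z^i))}
\]
has first marginal $\Leb|_K$ and second marginal at most $C\Leb$. It is carried by pairs whose noisy orbit $z$ and deterministic orbit $z'$ satisfy $|z_k-z'_k|\le2e^{-3\gamma k}$ for $n_0\le k\le n$.

Let $n\to\infty$ and take a weak limit point. The marginals keep their properties, and the inequalities now hold for all $k\ge n_0$. In particular, $z'_{n_0}\in\D(\A_+)$. Weight this measure by the density of $z_{n_0}$; the second marginal remains absolutely continuous.

For a coupled pair, $\theta(z_k)/\theta(z'_k)\to1$. At corresponding instants of step $k$, the two paths differ in $\R^d$ by $o(e^{\rho'_k})$. The proof of Lemma~\ref{lem:eq} therefore shows that $\xi$ is equivalent to $\Phi(z'_{n_0})$. By (E) and Proposition~\ref{prop:E},
\[
\mathbb E_x\big[\varphi(S^\tau\xi)\,\mathbf 1_{z_{n_0}\in K}\,\big|\,(B_k)_{k\ge n_0}\big]\longrightarrow\mathbb P_x(z_{n_0}\in K)\int\varphi\,d\bP .
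\]
By inner regularity, we may replace the event $\{z_{n_0}\in K\}$ by $\E_{n_0}$, with its conditional probability on the right. Now integrate over the forcing and let $n_0\to\infty$.
\end{proof}

\subsubsection*{Passage through the singularity}
Part (iii) of the theorem follows from part (i) and Lemma~\ref{lem:esc}. It remains to prove (i) and (ii).

Choose a trapping neighborhood $U_-$ of $\A_-$ with $\Fr<0$ on its closure. Let $R$ be large. Start the steps at a point with $y_0\in U_-$ and radius greater than $R$, and stop at the first index with $e^{\rho_k}\le R$. Call the run \emph{quiet} if $e_k\le e^{-\kappa\rho_k/2}$ at every step before it stops. In a quiet run, $y_k$ stays in $U_-$ and $\rho_k$ decreases by at least a fixed amount at each step. The probability that a run is not quiet is thus at most
\[
\omega(R)=C\sum_{i\ge0}\exp\big(-c(Re^{ci})^\kappa\big),
\]
which tends to zero as $R\to\infty$. A quiet run from radius $r$ stays in the ball of radius $Cr$, lasts at most $Cr^{1-\alpha}$, and ends in the annulus $R/C\le|x|\le R$.

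\smallskip\noindent\emph{Proof of {\rm(i)}.}
For each $t_1<t_b$, the process $x^\eps$ converges to $\Phi(x_0)$ uniformly on $[0,t_1]$, in probability. Let $t_1\nearrow t_b$ slowly as $\eps\searrow0$, and start a run at the time $t_1\nu^{\alpha-1}$. Outside an event of probability $\omega(R)+o(1)$, the process $\xi$ reaches the annulus at a stopping time $T$. On this event $\nu^{1-\alpha}T\to t_b$, and $x^\eps$ is uniformly close to $\Phi(x_0)$ up to the time $\nu^{1-\alpha}T$. Fixing $R$ with $\omega(R)<1/2$, we obtain $\liminf\mathbb P(\E^\eps)>0$ from the positivity and continuity of $p$.

Given that the run is quiet, the law of $\xi(T+1)$ is a mixture of time-one transition densities started in the annulus. Such mixtures form a precompact set in $L^1$, and the convergence in Lemma~\ref{lem:couple}, integrated against a density, is uniform on this set. So, conditioned on a quiet run and on $\E$, the path $S^\tau\xi(T+1+\cdot)$ converges in law to $\bP$. The piece of path between $T$ and $T+1$ is tight and disappears under the scaling. For every test function $\varphi$, we obtain
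\[
\limsup_{\eps\searrow0}\Big|\mathbb E\big[\varphi(x^\eps)\mathbf 1_{\E^\eps}\big]-\mathbb P(\E^\eps)\,\mathbb E\varphi(x^*)\Big|\le2\|\varphi\|_\infty\,\omega(R).
\]
Letting $R\to\infty$ proves (i).

\smallskip\noindent\emph{Proof of {\rm(ii)}.}
Let $\A_-=\{y_-\}$. The matrix $D\phi$ at $y_-$ has the simple eigenvalue $1$, and its other eigenvalues lie inside the unit disc. Choose a norm in which this matrix has norm $1$. For large $N$ and small $U_-$, a quiet run satisfies
\begin{equation}\label{sink}
|y_{k+1}-y_-|\le\tfrac12|y_k-y_-|+Ce_k,\qquad\text{so that}\qquad\sum_k\big(|y_k-y_-|+e_k\big)\le C.
\end{equation}
Drive a second orbit $z'$ by the same $B_k$, starting within a small distance $\delta$ of $z_0$. As long as the orbits stay close, $z'$ also satisfies \eqref{sink}, and \eqref{step} gives
\[
|z_{k+1}-z'_{k+1}|\le\big(1+C(|y_k-y_-|+|y'_k-y_-|+e_k)\big)\,|z_k-z'_k| .
\]
The orbits therefore stay within $C\delta$ of each other until the run stops. Both $p(z_k)$ and $p(z_k')$ are bounded martingales. Hence
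\[
|p(z_0)-p(z_0')|\le\omega(R)+o_R(\delta),
\]
where $o_R(\delta)\to0$ as $\delta\to0$, by the uniform continuity of $p$ on annuli.

Now fix $a$ large in terms of $R$ and $\delta$. By \eqref{sink}, for all small $\nu$, the process started at $x_0/\nu$ first hits the sphere of radius $e^a$ within distance $\delta$ of $(y_-,a)$, with probability at least $1-\delta$. Thus
\[
\limsup_{\nu\searrow0}\big|p(x_0/\nu)-p(e^ay_-)\big|\le\delta+\omega(R)+o_R(\delta).
\]
The right side can be made arbitrarily small, and $a$ does not depend on $x_0$. So $p(x_0/\nu)$ has a limit, which is the same for all $x_0\in\D(\A_-)$. \qed

\end{document}
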